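# First integrals and fake Lax pairs for nonlinear non-autonomous quad-graph equations.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a normal form for the Lax pairs of any Darboux integrable quad-graph equation with periodic coefficients. Whatever its size, order and dependence on the spectral parameter, such a pair is gauge equivalent to a block triangular one. Up to scalar factors, each diagonal block separates into two ordinary difference systems whose coefficients are first integrals. For periodic Lax pairs, integrals in one direction suffice. In particular, all Lax pairs of all the trapezoidal $H^4$ and $H^6$ equations of the Boll classification are fake. The $2\times2$ pairs fall into four types, and an example shows that the off-diagonal entries cannot always be reduced to integrals.

## 1 Introduction.

A Lax pair is the usual evidence for the integrability of a lattice equation, and Consistency Around the Cube (CAC) produces one automatically [3, 15]. Adler, Bobenko and Suris [1] classified the consistent equations having the symmetries of the square and the tetrahedron property. Boll [4] removed the symmetry assumption. His list includes the trapezoidal $H^4$ and the $H^6$ equations, which have two-periodic coefficients on the lattice and were found to be linearizable [9].

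This evidence can mislead, because some Lax pairs are fake [6]. Tests for recognizing them have been given, among others, by Sakovich [16], by Butler and Hay [5] and, for differential-difference equations, by Igonin [13]. Hietarinta [12] examined which of a large class of CAC pairs reproduce their equation.

Gubbiotti, Scimiterna and Levi [8] linearized the simplest trapezoidal equation, ${}_tH_1^\epsilon$. They showed that its $2\times2$ CAC pair is fake, by finding a gauge in which one of its matrices is trivial. Gubbiotti and Yamilov [11] then proved that all the trapezoidal $H^4$ and $H^6$ equations are Darboux integrable in the sense of Adler and Startsev [2], that is, they have first integrals in both directions. Their general solutions followed in [10].

The papers [7, 10, 11] state the expectation that the Lax pairs of linearizable equations must be fake, and refer to the example of [8] for the difficulty of proving it. To our knowledge no general proof has been given, and the set of all Lax pairs has not been described for any equation of these two families.

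Here we prove this expectation for every Darboux integrable equation. We show that any Lax pair can be made block triangular, with diagonal blocks
$$
M_{m,n}=\mu_{m,n}\;\mathcal A_m\otimes \mathbf 1_e,\qquad L_{m,n}=\ell_{m,n}\;\mathbf 1_p\otimes\mathcal B_n. \tag{1}
$$
In (1), $\ell$ and $\mu$ are scalars, and $\mathcal A_m$, $\mathcal B_n$ are matrices of first integrals. The wave function of such a block is a scalar times $\phi_m\otimes\chi_n$, where $\phi_{m+1}=\mathcal A_m\phi_m$ and $\chi_{n+1}=\mathcal B_n\chi_n$. These two systems are compatible for arbitrary sequences $\mathcal A_m$, $\mathcal B_n$. They therefore record nothing about the equation beyond the conservation of its integrals.

We call a pair *fake* if it has this normal form. This extends the usage of [8], whose example is the case $p=2$, $e=1$. In [13], and in the first definition of [5], one asks for more, namely that the field can be removed altogether. We shall see that the theorem would be false in that sense.

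In Section 2 we set up the notation and prove three lemmas on algebraic independence. Section 3 contains the normal form and the list of $2\times2$ pairs. In Section 4 we apply them to the Boll equations and discuss two examples. Section 5 collects some conclusions.

## 2 The equations, their first integrals and their Lax pairs.

We begin with the notation. Let $k\supseteq\mathbb C$ be an algebraically closed field. A spectral parameter $\lambda$ is regarded as an element of $k$; for instance, $k$ may be the algebraic closure of the field of meromorphic functions of $\lambda$. We consider an equation
$$
Q_{m,n}(x_{m,n},x_{m+1,n},x_{m,n+1},x_{m+1,n+1})=0. \tag{2}
$$
Each $Q_{m,n}$ is an irreducible complex polynomial of degree one in each argument, and $Q_{m+N,n}=Q_{m,n+N}=Q_{m,n}$ for some $N\ge1$.

A *cross* is the union of a row and a column. Take the values on the cross through the origin as indeterminates over $k$, and compute the other values from (2). Flipping a corner of a staircase is a birational change of variables, so no division by zero occurs. Moreover the values on any cross are algebraically independent, and a cross inside a rectangle determines the whole rectangle rationally.

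Let $K$ be the algebraic closure of $k(x_{m,n}:m,n\in\mathbb Z)$. We write $\langle\cdots\rangle$ for the algebraically closed subfield generated over $k$, and $[m]_r=[m-r,m+r]$. For nonempty intervals $I,J$, finite or not, put
$$
K_{I,J}=\langle x_{m,n}: m\in I,\ n\in J\rangle,\qquad C_I=K_{I,\mathbb Z},\qquad R_J=K_{\mathbb Z,J}.
$$
The shifts by $N$ in $m$ and in $n$ extend to automorphisms of $K$, which translate these fields.

The *row integrals* and the *column integrals* are the elements of $A=A_{\mathbb Z}$ and of $B=B_{\mathbb Z}$, where
$$
A_I=\bigcap_n K_{I,n},\qquad B_J=\bigcap_m K_{m,J}.
$$
Thus a column integral is a function of the values on one column which takes the same value on every column.

We say that the column integrals are *complete* if $C_0$ has finite transcendence degree over $B$. This holds if for some fixed $l$ and every $n$ there is an integral $W_n(x_{m,n-l},\dots,x_{m,n})$ which really depends on its last argument. Indeed, any finite part of a column is then algebraic over $B$ and $l$ of its values. For an autonomous equation, one nonconstant integral and its shifts suffice. We call (2) *Darboux integrable* if both its row and its column integrals are complete.

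A family $f_{m,n}$ of matrices is *local* if, for some $r$, the entries of every $f_{m,n}$ lie in $K_{[m]_r,[n]_r}$. Any explicit dependence on $m$ and $n$ is allowed. A *Lax pair* of size $d$ consists of two local families of invertible $d\times d$ matrices such that
$$
\psi_{m,n+1}=L_{m,n}\psi_{m,n},\quad \psi_{m+1,n}=M_{m,n}\psi_{m,n},\qquad L_{m+1,n}M_{m,n}=M_{m,n+1}L_{m,n}. \tag{3}
$$
A *gauge transformation* is a substitution $\psi=g\psi'$, with $g$ local and invertible.

The CAC construction gives the last equality of (3) only up to a scalar. Dividing the matrices by $d$-th roots of their determinants turns this scalar into a root of unity. It is then removed by multiplying the $M_{m,n}$ by constants.

### 2.1 Independence properties.

For algebraically closed fields, $E\perp_D E'$ means that $E$ and $E'$ are algebraically independent over a common subfield $D$. We use the symmetry and transitivity of this relation, and two more standard facts [17].

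- **(I1)** If $E\perp_D E'$ and $D\subseteq D'\subseteq E'$, then $\langle E,D'\rangle\cap E'=D'$.
- **(I2)** The locus of a finite tuple $z$ over $E$ is an absolutely irreducible variety with a smallest field of definition. For $D\subseteq E$, it is defined over $D$ if and only if $\langle D,z\rangle\perp_D E$.

All statements of this subsection remain true when rows and columns are exchanged.

**Lemma 1.** *If two rectangles meet, their fields are independent over the field of their intersection. In particular, an element lying in $K_{[m]_c,J}$ for all $m$ lies in $B_J$.*

*Proof.* Take the cross through a common point. Each of the three fields is generated by the values on the corresponding part of this cross, which proves the first claim. The element in the second claim lies in $K_{(-\infty,m],J}\cap K_{[m,\infty),J}=K_{m,J}$ for every $m$. ∎

**Lemma 2.**

1. *For every interval $J$, $B\perp_{B_J}R_J$.*
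2. *For finite $J$ there is $s_0$, depending only on $|J|$, such that $K_{(-\infty,m-s_0],J}\perp_{B_J}K_{[m,\infty),J}$ for all $m$.*
3. *If the column integrals are complete, there is $r_0$ such that $C_I=\langle B,K_{I,J}\rangle$ for all $I$ whenever $|J|\ge r_0$.*

*Proof.* (1) A finite tuple from $B$ lies in $C_m$, and $C_m\perp_{K_{m,J}}R_J$. Its locus over $R_J$ is therefore defined over every $K_{m,J}$, hence over $B_J$.

(2) The fields $D_t=\bigcap_{t'\le t}K_{t',J}$ are algebraically closed, have finite transcendence degree over $k$, and decrease as $t$ increases. The shift maps $D_t$ onto $D_{t+N}$. So they all coincide, and they equal $B_J$.

For $t\le m$, let $V_t$ be the locus of $(x_{m,n})_{n\in J}$ over $K_{(-\infty,t],J}$. By Lemma 1 it is defined over $K_{t,J}$. These irreducible varieties increase as $t$ decreases, so they coincide for all $t$ up to some $t_0$. The common variety is defined over $D_{t_0}=B_J$, and so
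$$K_{(-\infty,t_0],J}\perp_{B_J}K_{m,J}.$$
By Lemma 1 and transitivity we may replace $K_{m,J}$ by $K_{[m,\infty),J}$. Periodicity bounds $m-t_0$ in terms of $|J|$.

(3) Two adjacent columns generate a field of transcendence degree one over either of them. Hence every $C_m$ has finite transcendence degree over $B$. Choose a finite $J_0$ with $C_m=\langle B,K_{m,J_0}\rangle$ for $0\le m<N$. The shifts preserve $B$, so the same holds for all $m$ and all translates of $J_0$ by multiples of $N$. Take $r_0=|J_0|+N$. ∎

The stabilization in part (2) is the idea familiar from Zilber's indecomposability theorem.

The next lemma allows us to freeze superfluous variables. Gauge transformations are obtained by freezing variables in [13] as well.

**Lemma 3.** *Let $D'\perp_D E$. Suppose that $z_i\in\langle E_i,D'\rangle$ for $i=1,2,\dots$, where $D\subseteq E_i\subseteq E$. Then there is a ring homomorphism $\pi:E[z_1,z_2,\dots]\to E$ which is the identity on $E$ and satisfies $\pi(z_i)\in E_i$.*

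*Proof.* Let $t=(t_1,t_2,\dots)$ be a transcendence basis of $D'$ over $D$. It is at most countable and is algebraically independent over $E$. Each $z_i$ is integral over $E_i[t][1/f_i]$ for some nonzero $f_i\in E_i[t]$.

Give complex values to $t_1,t_2,\dots$ in turn, so that no $f_i$ becomes zero. At each step only countably many values are excluded. Since $E$ is algebraically closed, this evaluation extends to the integral extension generated by the $z_i$. The image of $z_i$ is a root of a monic polynomial over $E_i$, and so it lies in $E_i$. ∎

## 3 First integrals and fake Lax pairs.

We say that $L$ is *periodic in $m$* if, for some multiple $N'$ of $N$, an extension $\tau$ to $K$ of the shift $m\mapsto m+N'$ takes each $L_{m,n}$ to a scalar multiple of $L_{m+N',n}$. For rational entries, the ordinary periodicity of the coefficients implies this.

**Theorem 1.** *Let $(L,M)$ be a Lax pair of (2), of any size. Assume one of the following:*

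- *(a) the equation is Darboux integrable;*
- *(b) its column integrals are complete, and $L$ is periodic in $m$.*

*Then $(L,M)$ is gauge equivalent to a block upper triangular pair, each of whose diagonal blocks has the form (1). In each block, $(\ell,\mu)$ is a Lax pair of size one, and for some $c$*
$$\mathcal A_m\in GL_p(A_{[m]_c}),\qquad \mathcal B_n\in GL_e(B_{[n]_c}).$$

Conversely, any such $\ell,\mu,\mathcal A_m,\mathcal B_n$ give a Lax pair by (1). The theorem implies that a pair of prime size either can be made block triangular with at least two blocks, or has a scalar matrix in a suitable gauge.

### 3.1 The linear problem along a column.

Call a sequence $(f_n)$ of matrices *$n$-local* if the entries of $f_n$ lie in $K_{I,[n]_c}$, with a finite $I$ and a number $c$ independent of $n$. We use three notions.

- A *chain* is an $n$-local sequence $P=(P_n)$ of invertible matrices. Their size is its rank.
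- A *morphism* $P\to P'$ is an $n$-local sequence with $f_{n+1}P_n=P'_nf_n$.
- A *subchain* is a sequence of subspaces $U_n$, having $n$-local bases, with $P_nU_n=U_{n+1}$.

Kernels and images of morphisms are subchains. Completing bases gives quotients, and a bijective morphism has an $n$-local inverse. So chains form an abelian category in which every object has finite length, and the Jordan–Hölder theorem applies. A chain is *simple* if it has no proper nonzero subchain. The *socle* is the sum of all simple subchains. It is the direct sum of its *isotypic components*, each of which is a sum of copies of one simple chain.

The characteristic polynomial of an endomorphism $f_n$ does not depend on $n$. By Lemma 1 its coefficients, and hence its roots, lie in $A$. Conversely, multiplication by an element of $A$ is an endomorphism. This gives Schur's lemma: *the endomorphisms of a simple chain are the scalars from $A$.*

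For a Lax pair, each *column* $L_m=(L_{m,n})_n$ is a chain. For $m<m'$ put
$$T_n(m',m)=M_{m'-1,n}\cdots M_{m,n},\qquad T_n(m,m')=T_n(m',m)^{-1},\qquad T_n(m,m)=\mathbf 1.$$
Equation (3) gives
$$
T_{n+1}(m',m)\,L_{m,n}=L_{m',n}\,T_n(m',m), \tag{4}
$$
so all columns are isomorphic.

**Lemma 4.** *Assume (a) or (b). Let $\mathcal S$ be a space of matrices defined by homogeneous linear equations with rational coefficients. If $L_0$ is isomorphic to a chain with values in $\mathcal S$, then a gauge transformation brings every $L_{m,n}$ into $\mathcal S$.*

*Proof.* Let $f_{n+1}^{-1}L_{0,n}f_n\in\mathcal S$, and put $f_{m,n}=T_n(m,0)f_n$. By (4),
$$
f_{m,n+1}^{-1}L_{m,n}f_{m,n}\in\mathcal S. \tag{5}
$$
The entries of $f_{m,n}^{\pm1}$ lie in $R_{[n]_c}$, with $c$ independent of $m$. Only locality in $m$ is missing.

- **Case (b).** Take $g_{m+jN',n}=\tau^j(f_{m,n})$ for $0\le m<N'$ and $j\in\mathbb Z$. This family is local and satisfies (5).
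- **Case (a).** Fix a large $r$, and for each $m$ put $I=[m]_r$. The entries of $L_{m,n}$ lie in $C_I$. By Lemma 2 for rows, $A\perp_{A_I}C_I$ and $R_{[n]_c}=\langle A,K_{I,[n]_c}\rangle$. Apply Lemma 3, with $E=C_I$ and $D'=A$, to the entries of all the $f_{m,n}^{\pm1}$, $n\in\mathbb Z$. The matrices $g_{m,n}=\pi(f_{m,n})$ are invertible, have entries in $K_{[m]_r,[n]_c}$, and satisfy (5). ∎

### 3.2 Pairs with simple columns.

The following proposition is the main step. In its proof we differentiate the transfer matrix with respect to the field, in the spirit of the characteristic elements of Marvan and Sakovich [14, 16].

**Proposition 1.** *Let the column integrals be complete. Suppose either that the columns of $(L,M)$ are simple, or that (2) is Darboux integrable and the columns have only scalar endomorphisms. Then $(L,M)$ is gauge equivalent to a pair with $M_{m,n}=\mu_{m,n}\mathbf 1$ and $L_{m,n}=\ell_{m,n}\mathcal B_n$, where $\mathcal B_n\in GL_d(B_{[n]_c})$ for some $c$.*

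*Proof.* Choose $r$ so large that $L_{m,n}$ and $M_{m,n}$ have entries in $X_{m,n}=K_{[m]_r,[n]_r}$ and that $2r+1\ge r_0$. In the Darboux integrable case we require the last inequality for both directions. Let $\hat T_n(m',m)$ be $T_n(m',m)$ divided by a $d$-th root of its determinant.

**Step 1.** *The entries of $\hat T_n(m',m)$ lie in $\langle X_{m,n},X_{m',n}\rangle$.*

We may assume $m<m'$, and we write $\hat T_n$ for $\hat T_n(m',m)$. For $m+r\le j\le m'+r$ put
$$
E^j_n=\langle K_{[m-r,j],[n]_r},\,X_{m',n}\rangle,\qquad E^j=\langle B,E_n^j\rangle .
$$
By Lemma 2(3), $E^j=\langle C_{[m-r,j]},C_{[m']_r}\rangle$. This field does not depend on $n$, and it contains the entries of all $L_{m,n}$ and $L_{m',n}$. By Lemma 2(1) and (I1),
$$
E^j\cap R_{[n]_r}=E^j_n. \tag{6}
$$

The entries of $\hat T_n$ lie in $E_n^{m'+r}$, and we must show that they lie in $E_n^{m+r}$. We use descending induction on $j$. Suppose they lie in $E_n^{j+1}$ for all $n$. By (6) it is enough to prove that they lie in $E^j$, so we may assume $E^{j+1}\ne E^j$.

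For every $n$ we have $E_n^{j+1}=\langle E_n^j,x_{j+1,n}\rangle$. Hence $E^{j+1}$ has transcendence degree one over $E^j$. Let $\partial$ be a nonzero derivation of $E^{j+1}$ over $E^j$. Its kernel is $E^j$. For any $t\in E_n^{j+1}\setminus E^j$ we have $E_n^{j+1}=\langle E_n^j,t\rangle$, and therefore
$$
(\partial t)^{-1}\partial\ \text{ maps }E_n^{j+1}\text{ into itself.} \tag{7}
$$

By (4), $\hat T_{n+1}L_{m,n}=c_nL_{m',n}\hat T_n$ with a scalar $c_n$. Taking determinants shows that $c_n\in E^j$. So the traceless matrices $Y_n=\hat T_n^{-1}\partial\hat T_n$ satisfy
$$
Y_{n+1}L_{m,n}=L_{m,n}Y_n. \tag{8}
$$
We now show that $Y_n$ is scalar.

- **Case 1: the columns are simple.** By (7) with $t=x_{j+1,n}$, the matrix $Y_n$ is a scalar multiple of a matrix over $E_n^{j+1}$. Its eigenspaces are therefore defined over this algebraically closed field. By (8), all the $Y_n$ have the same eigenvalues. For one of them, $y$, the spaces $\ker(Y_n-y)$ form a nonzero subchain of $L_m$. Thus $Y_n=y\mathbf 1$.
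- **Case 2: the equation is Darboux integrable and the endomorphisms are scalar.** Put $I=[m-r,j]$ and $I'=[m-r,j+1]$. Lemma 2 for rows gives $R_n=\langle A,K_{I,n}\rangle$ and $A\perp_{A_{I'}}C_{I'}$. By (I1), $x_{j+1,n}\in\langle A_{I'},K_{I,n}\rangle$. Hence some $a\in A_{I'}$ lies outside $E^j$. This $a$ belongs to $E_n^{j+1}$ for every $n$. Normalize $\partial$ by $\partial a=1$. Then (7) and (8) show that $(Y_n)$ is an endomorphism of $L_m$, so it is scalar.

Being traceless, $Y_n$ vanishes. Hence $\partial\hat T_n=0$, which completes the induction.

**Step 2.** *Construction of the gauge transformation.*

By Lemma 2(2) there is $s$, independent of $n$, with the following property. If three values of $m$ are at mutual distance at least $s$, the corresponding fields $X_{m,n}$ are mutually independent over $B_{[n]_r}$.

We fix $n$ and drop it from the notation. For some root of unity $\zeta$ we have the Sincov-type equation
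$$
\hat T(s,0)=\zeta\,\hat T(2s,s)^{-1}\hat T(2s,0).
$$
By Step 1 we can apply Lemma 3 to the two factors on the right, with $E=\langle X_0,X_s\rangle$ and $D'=X_{2s}$. We obtain
$$\hat T(s,0)=h_sh_0^{-1},\qquad h_0\in SL_d(X_0),\quad h_s\in SL_d(X_s).$$

For any $m$ put $h_m=\hat T(m,0)h_0$. Up to a root of unity, this also equals $\hat T(m,s)h_s$. So its entries lie in
$$\langle X_m,X_0\rangle\cap\langle X_m,X_s\rangle .$$
For $m\le-s$ and for $m\ge2s$, this intersection is $X_m$ by independence. For the remaining $m$, it is contained in $K_{[m]_{r+2s},[n]_r}$. Hence the family $h_{m,n}$ is local.

In the gauge $h$ the matrix $M$ is scalar. By (3), $L_{m+1,n}$ is then proportional to $L_{m,n}$. Divide $L_{m,n}$ by a nonzero entry, in a position independent of $m$. The result $\mathcal B_n$ is local and does not depend on $m$. By Lemma 1 its entries lie in $B_{[n]_c}$. ∎

### 3.3 Proof of Theorem 1.

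Filter $P=L_0$ by its socle series: the first layer is the socle of $P$, the second is the socle of the quotient, and so on. Decompose each layer into isotypic components, and each component into copies of one simple chain.

In adapted bases, $P$ is block upper triangular with respect to the layers. Each layer is block diagonal, with blocks $\mathbf 1_p\otimes(\text{an }e\times e\text{ matrix})$. Let $\mathcal S$ be the space of all matrices with this pattern. By Lemma 4 we may assume that every $L_{m,n}$ lies in $\mathcal S$.

For each $m$ the pattern again displays the socle series and the isotypic components. To see this, note the following.

1. The number of $e\times e$ blocks, counted with multiplicity, equals the length of $L_m\cong P$. So all of them are simple.
2. The first layer is then semisimple and has the rank of the socle, so it is the socle. The same argument applies to the successive quotients.
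3. Within a layer, each block $\mathbf 1_p\otimes(\cdot)$ is isotypic, and there are as many of these blocks as isotypic components. So they are the components.

The isomorphism $M_m:L_m\to L_{m+1}$ therefore preserves the filtration, and it matches the components of each layer. Reorder the components by permutation matrices depending only on $m$. The pair becomes block upper triangular, and each diagonal block is a Lax pair with
$$L_{m,n}=\mathbf 1_p\otimes L^0_{m,n},\qquad L^0_m\text{ simple}.$$

In such a block, $M_{m,n}$ is a $p\times p$ array of morphisms $L^0_m\to L^0_{m+1}$. Choose a nonzero one and call it $M^0_{m,n}$. It is an isomorphism, so by Schur's lemma the others are multiples of it by elements of $A$. Thus
$$M_{m,n}=\mathcal A_m\otimes M^0_{m,n}.$$
The entries of $\mathcal A_m$ are ratios of entries of $M_{m,n}$. They lie in $A\cap C_{[m]_c}=A_{[m]_c}$.

Finally, $(L^0,M^0)$ is a Lax pair with simple columns. Let $h$ be the gauge transformation that Proposition 1 provides for it. Applying $\mathbf 1_p\otimes h$ in each block preserves triangularity and gives (1). Substituting (1) into (3) shows that $(\ell,\mu)$ is a Lax pair. ∎

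### 3.4 Lax pairs of size two.

In size two, which is the size produced by CAC, we can also describe the triangular pairs.

**Theorem 2.** *Every $2\times2$ Lax pair of a Darboux integrable equation is gauge equivalent to a pair of one of the following types:*

1. *$L=\ell\,\mathbf 1$ and $M=\mu\,\mathcal A_m$, with $\mathcal A_m$ a matrix of row integrals;*
2. *$M=\mu\,\mathbf 1$ and $L=\ell\,\mathcal B_n$, with $\mathcal B_n$ a matrix of column integrals;*
3. *$L$ and $M$ are diagonal;*
4. *$L=\ell\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}$ and $M=\mu\begin{pmatrix}a_m&\rho\\0&1\end{pmatrix}$, where $a_m$ is a row integral and*
$$
\rho_{m,n+1}-\rho_{m,n}=\sigma_{m+1,n}-a_m\sigma_{m,n}. \tag{9}
$$

The last two types only encode conservation laws. Type 3 is a couple of multiplicative ones. Equation (9) becomes an additive one after division by $\omega_{m+1}$, where $\omega_{m+1}=a_m\omega_m$.

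*Proof.* We distinguish cases according to $P=L_0$.

- **Case 1:** $P$ has only scalar endomorphisms. Proposition 1 gives type 2.
- **Case 2:** $P$ is a direct sum of two chains of rank one.
  - **Sub-case 2.1:** they are isomorphic. Lemma 4 makes $L$ scalar. Up to a scalar, $M$ is then independent of $n$, and Lemma 1 gives type 1.
  - **Sub-case 2.2:** they are not isomorphic. Lemma 4 makes $L$ diagonal, and the coordinate axes are the isotypic components of each column. After reordering them, $M$ is diagonal. This is type 3.
- **Case 3:** $P$ is indecomposable and has a non-scalar endomorphism $f$. Then $f$ has a single eigenvalue, and after subtracting it we may assume that $f$ is nilpotent. Let $v_n$ be a coordinate vector with $f_nv_n\neq0$. In the bases $(f_nv_n,v_n)$, the matrices $P_n$ commute with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Lemma 4 brings $L$ to the form of type 4. The first axis is the only subchain of rank one, since a second one would split the column. Hence $M$ is upper triangular. The diagonal entries of (3) show that the ratio of the diagonal entries of $M$ does not depend on $n$. The remaining entry of (3) is (9). ∎

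## 4 The trapezoidal $H^4$ and the $H^6$ equations.

We take these equations in the lattice form of [9, 11].

**Corollary.** *Every Lax pair of the equations ${}_tH_1^\epsilon$, ${}_tH_2^\epsilon$, ${}_tH_3^\epsilon$, ${}_1D_2$, ${}_2D_2$, ${}_3D_2$, $D_3$, ${}_1D_4$ and ${}_2D_4$ is fake. Every $2\times2$ pair, and in particular every CAC pair, is gauge equivalent to one of the four types of Theorem 2. This holds for all values of the parameters for which the equation satisfies the assumptions on (2).*

*Proof.* For each of these equations, Gubbiotti and Yamilov [11, Sections 2 and 3] give rational first integrals in both directions, of order at most four. Take the free constants in their formulas to be nonzero. For generic parameters, the integrals then depend on their last argument at every site. So the integrals are complete, and the transcendence degree of $C_0$ over $B$ is at most four.

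This bound persists at special values of the parameters. By Lemma 2(1) and (2), the transcendence degree of $(x_{0,n})_{n\in J}$ over $B$ is the maximum, over $t<0$, of its transcendence degree over $K_{t,J}$. The latter is the rank of the Jacobian matrix of these $x_{0,n}$ with respect to the row variables of a cross through column $t$. This matrix is rational in the parameters, and regular wherever the assumptions on (2) hold. Its rank therefore cannot increase under specialization.

The same argument applies to rows. Now use Theorems 1 and 2. ∎

The non-autonomous Hietarinta equation is Darboux integrable too [7]. Theorem 1 thus confirms, in the sense used here, the expectation of [7] that both Lax pairs considered there are fake.

For the equation of [8] the integrals in the normal form can be listed. With $\mathcal F_n^{(\pm)}=(1\pm(-1)^n)/2$ and $\alpha_2\ne0$, the ${}_tH_1^\epsilon$ equation is
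$$
(x_{m,n}-x_{m+1,n})(x_{m,n+1}-x_{m+1,n+1})=\alpha_2+\epsilon^2\alpha_2\big(\mathcal F_n^{(+)}x_{m,n+1}x_{m+1,n+1}+\mathcal F_n^{(-)}x_{m,n}x_{m+1,n}\big). \tag{10}
$$
It has the integrals [11]
$$
a_m=\frac{\mathcal F_n^{(+)}\alpha_2}{x_{m+1,n}-x_{m,n}}+\frac{\mathcal F_n^{(-)}(x_{m+1,n}-x_{m,n})}{1+\epsilon^2x_{m,n}x_{m+1,n}},\qquad
b_n=\frac{x_{m,n+1}-x_{m,n-1}}{1+\epsilon^2\mathcal F_n^{(+)}x_{m,n+1}x_{m,n-1}} .
$$

These generate all the integrals. Each row is generated by the $a_m$ and one of its values. Since $x_{0,0}$ and $x_{0,1}$ are independent over the $a_m$, we get $A=\langle a_m:m\in\mathbb Z\rangle$.

Each column is generated by the $b_n$ and two consecutive values. The values $x_{2,0}$ and $x_{2,1}$ are independent over $C_0$, because $1/a_0+1/a_1$ and $(a_0+a_1)/(1-\epsilon^2a_0a_1)$ are. Hence $B=\langle b_n:n\in\mathbb Z\rangle$.

The pair studied in [8] is of type 1, with $\mathcal A_m$ a function of $a_m$ and of the spectral parameter.

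### 4.1 The off-diagonal entries cannot be reduced to integrals.

Set $\epsilon=0$ in (10), and let
$$
\rho_{m,n}=(-1)^n\frac{\alpha_2}{2}\,\frac{x_{m+1,n}+x_{m,n}}{x_{m+1,n}-x_{m,n}},\qquad \sigma_{m,n}=-(-1)^nx_{m,n}x_{m,n+1}.
$$
Equation (10) gives $\rho_{m,n+1}-\rho_{m,n}=\sigma_{m+1,n}-\sigma_{m,n}$. Hence
$$L=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix},\qquad M=\begin{pmatrix}1&\rho\\0&1\end{pmatrix}$$
is a Lax pair of type 4.

**Proposition 2.** *No gauge transformation makes this $L$ diagonal, or a scalar multiple of a matrix of column integrals.*

*Proof.* We work on the column $m=0$ and omit this index. The $x_n$ are algebraically independent over $A$, and $R_J=\langle A,x_n:n\in J\rangle$. A long sum of consecutive $\sigma_n$ depends on its interior variables. So $\sigma_n$ is not of the form $y_{n+1}-y_n$ with $y$ $n$-local. It follows that the first axis is the only subchain of rank one, and $L$ cannot be made diagonal.

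For $i=0,1$, let $\partial_i$ be the derivation of $K$ over $k$ with $\partial_ix_{m,n}=1$ for $n\equiv i \pmod 2$ and $\partial_ix_{m,n}=0$ otherwise. These derivations exist because the equation is invariant under separate translations of the even and of the odd rows. They commute, annihilate $A$ and $B$, and preserve each $K_{I,J}$. One has
$$
\partial_i\sigma_n=w_{i,n+1}-w_{i,n},\qquad w_{0,n}=-\mathcal F_n^{(-)}x_n,\quad w_{1,n}=\mathcal F_n^{(+)}x_n .
$$

Suppose that $L_n$ is proportional to $g_{n+1}\mathcal B_ng_n^{-1}$. After normalizing the determinants, we may assume equality, with $\det g_n=1$. Then $\Gamma_{i,n}=(\partial_ig_n)g_n^{-1}$ is traceless and satisfies
$$\partial_iL_n=\Gamma_{i,n+1}L_n-L_n\Gamma_{i,n}.$$
Writing $\Gamma_{i,n}=\left(\begin{smallmatrix}\xi_n&y_n\\ \eta_n&-\xi_n\end{smallmatrix}\right)$, we get
$$
\eta_{n+1}=\eta_n,\qquad \xi_{n+1}-\xi_n=\eta_n\sigma_n,\qquad \partial_i\sigma_n=y_{n+1}-y_n+(\xi_n+\xi_{n+1})\sigma_n .
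$$

Since $\sigma_n$ is not a difference, these equations give first $\eta=0$, then $\xi=0$, and then $y_n-w_{i,n}\in A$. So $\Gamma_0$ and $\Gamma_1$ commute. The identity $\partial_0\Gamma_1-\partial_1\Gamma_0=[\Gamma_0,\Gamma_1]$ now requires $\partial_0w_{1,n}-\partial_1w_{0,n}=0$. But this expression equals $1$. ∎

Thus type 4 cannot be omitted from Theorem 2, and Theorem 1 cannot be strengthened to a pair built only from integrals and scalars. In particular, the field cannot be removed from this pair.

### 4.2 The normal form fails for the $H_1$ equation.

To confirm that the normal form is a real restriction, consider the soliton equation
$$(x_{m,n}-x_{m+1,n+1})(x_{m+1,n}-x_{m,n+1})=\alpha_1-\alpha_2\neq0,$$
with $k=\overline{\mathbb C(\lambda)}$. Its CAC pair has
$$
M_{m,n}=\begin{pmatrix}x_{m,n}&\alpha_1-\lambda-x_{m,n}x_{m+1,n}\\1&-x_{m+1,n}\end{pmatrix},
$$
and $L$ is obtained by replacing $x_{m+1,n},\alpha_1$ with $x_{m,n+1},\alpha_2$. If this pair were fake, in some gauge it would be triangular or have a scalar matrix. Neither is possible.

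- **Case 1: the pair is triangular.** There is then a local invariant line $v_{m,n}\in\mathbb P^1(K)$. Transporting it from far away in the four directions and using Lemma 1, we see that it depends only on $x_{m,n}$. The relation
$$v_{m+1,n}=x_{m,n}+\frac{\alpha_1-\lambda}{v_{m,n}-x_{m+1,n}}$$
is impossible, since its right-hand side depends on $x_{m,n}$.
- **Case 2: $M$ is scalar** (the case of $L$ is symmetric). Let $E$ be the algebraic closure of the field generated over $\mathbb C$ by the values near $(0,0)$ and $(m,0)$. Its transcendence degree is bounded independently of $m$. The ratios of the entries of $T=T_0(m,0)$ are algebraic over $E(\lambda)$ and rational in $\lambda$, so they lie in $E(\lambda)$. We have $\det T=(\lambda-\alpha_1)^m$ and $T|_{\lambda=\alpha_1}\ne0$, so the entries of $T$ have no common factor in $\lambda$. Hence a $\lambda$-independent multiple of $T$ has entries in $E[\lambda]$. The kernel of $T|_{\lambda=\alpha_1}$ is spanned by $(x_{1,0},1)$, so $x_{1,0}\in E$. Dividing by $M_{0,0}$ and repeating gives $x_{1,0},\dots,x_{m,0}\in E$. This is impossible for large $m$.

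Theorem 1(b) then also shows that $H_1$ has no nonconstant first integral of any order in either direction, as expected in [10, Remark 1.3].

## 5 Conclusions.

We have shown that first integrals force the Lax pairs of a quad-graph equation to be fake. The result of [8] on one pair of the ${}_tH_1^\epsilon$ equation thereby extends to all pairs, of any size and order, of all Darboux integrable equations with periodic coefficients. For periodic pairs, a complete set of integrals in one direction is enough. The proof uses neither the CAC property nor the general solution.

The gauge transformations obtained are local, but in general algebraic and non-autonomous. We have not classified the scalar factors, nor the off-diagonal blocks in size greater than two. Section 4.1 shows that the latter can contain conservation laws which do not come from integrals.

Linearizable equations without first integrals are not covered by our method. Whether all their Lax pairs are fake is left for future work.
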